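# The disc formula for Borel obstacles, and norm approximation of Jensen measures by analytic discs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Poletsky's disc formula for $\omega$-plurisubharmonic envelopes on any complex manifold, for every Borel obstacle whose positive part is locally integrable. No semicontinuity is assumed. The proof rests on a strengthening of the Bu–Schachermayer theorem: a Jensen measure that charges no pluripolar set is a limit, in total variation, of boundary measures of analytic discs.

## 1. Introduction

### 1.1 Notation

Let $X$ be a connected complex manifold of dimension $n\ge1$, and let $dd^c=2i\partial\bar\partial$. *Pluripolar* means locally pluripolar, and *q.e.* means outside a pluripolar set. A positive measure is *non-pluripolar* if it vanishes on all pluripolar Borel sets. A *volume* is a measure with positive continuous density in local coordinates. We fix one volume $dV$.

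A *disc* is a continuous map $f:\overline{\mathbb D}\to X$ that is holomorphic in $\mathbb D$. It is *closed* if it is holomorphic near $\overline{\mathbb D}$. Its boundary measure is $\sigma_f=f_*\sigma$, where $\sigma$ is normalized arc length on $\mathbb T=\partial\mathbb D$.

We consider currents
$$\omega=\theta+dd^c\psi,\qquad \psi=\psi_1-\psi_2 .$$
Here $\theta$ is a smooth closed real $(1,1)$-form, and $\psi_1,\psi_2\not\equiv-\infty$ are locally sums of a plurisubharmonic (psh) function and a smooth function. Patching local potentials with a partition of unity shows that every difference of two closed positive $(1,1)$-currents has this form. Put
$$S=\operatorname{sing}(\omega)=\{\psi_1+\psi_2=-\infty\}.$$

A function $v$ is *$\theta$-psh* if $v+p$ is psh for every local potential $p$ of $\theta$. We allow $v\equiv-\infty$. The *$\omega$-psh* functions are the functions $v-\psi$ with $v$ $\theta$-psh. We regard them as functions on $X\setminus S$, and all inequalities involving them are read there.

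For a closed disc $f$ put
$$T_\theta(f)=\frac1{2\pi}\int_{\mathbb D}\log\frac1{|\zeta|}\,f^*\theta .$$
This functional extends continuously to all discs (Lemma 1). For a disc with $f(0)\notin S$ and a Borel function $\varphi$, define
$$T_\omega(f)=T_\theta(f)+\int\psi\,d\sigma_f-\psi(f(0)),\qquad H(f)=T_\omega(f)+\int\varphi\,d\sigma_f .$$
The number $T_\omega(f)$ is finite, again by Lemma 1. We set $H(f)=+\infty$ if $\int\varphi^+d\sigma_f=\infty$. For closed discs, the Riesz formula gives $T_\omega(f)=-R_{f^*\omega}(0)$, where $R_{f^*\omega}$ is the Riesz potential. So $H$ extends the functional of Magnússon [M2].

On $X\setminus S$ define
$$
\begin{aligned}
P&=\sup\{u\ \ \omega\text{-psh}: u\le\varphi\text{ everywhere}\},\\
P_{qe}&=\sup\{u\ \ \omega\text{-psh}: u\le\varphi\text{ q.e.}\},\\
P_{ae}&=\sup\{u\ \ \omega\text{-psh}: u\le\varphi\ \ dV\text{-a.e.}\}.
\end{aligned}
$$
Let $E(x)$ be the infimum of $H(f)$ over all discs with $f(0)=x$. Let $E_{cl}(x)$ be the same infimum over closed discs.

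### 1.2 Known results

* For $\omega=0$ and upper semicontinuous (usc) $\varphi$, the formula $P=E_{cl}$ is due to Poletsky [P] and Bu–Schachermayer [BS] on domains in $\mathbb C^n$. It was extended to manifolds by Lárusson–Sigurdsson [LS1, LS2] and Rosay [R], and to locally irreducible complex spaces by Drinovec Drnovšek–Forstnerič [DF].
* Edigarian [E1, E2] treated plurisuperharmonic obstacles and obstacles that are usc in a weak sense.
* Magnússon [M2, Theorem 1.1], extending [M1], proved that $P$ is $\omega$-psh and $P=E_{cl}$ in the following case: $\omega=\omega_1-\omega_2$ is a difference of closed positive currents, and $\varphi=\varphi_1-\varphi_2$ with $\varphi_1\in L^1_{loc}$ $\omega_1$-usc and $\varphi_2$ psh.
* Li–Sun–Wang–Zhou [LSWZ, Theorem 1.2] recently treated an arbitrary smooth closed form $\omega$, with $\varphi=0$.
* Edigarian–Sigurdsson [ES, Theorem 3.1], extending results of [P], treated the obstacles $\varphi=-\mathbf 1_A$ for Borel sets $A$. They proved $E\le P^*$ (the usc regularization) when $\omega=0$ and $X$ is a relatively compact domain in a Josefson manifold.

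On the side of measures, [BS] shows that Jensen measures are *weak* limits of measures $\sigma_f$. In one variable, Sundberg [Su] and Bishop [Bi] realized certain rotation-invariant measures as boundary distributions of bounded analytic functions.

### 1.3 New results

**Theorem A.** *Let $X$ and $\omega$ be as in §1.1. Let $\varphi:X\to[-\infty,+\infty]$ be any Borel function with $\varphi^+\in L^1_{loc}(X)$. Then $P_{qe}$ and $P_{ae}$ are $\omega$-psh, and the following hold.*

*(a) For every $x\in X\setminus S$,*
$$P_{qe}(x)=\inf\{H(f): f\text{ a disc},\ f(0)=x,\ \sigma_f\text{ non-pluripolar}\}.$$

*(b) For every $x\in X\setminus S$,*
$$P_{ae}(x)=\inf\{H(f): f\text{ a disc},\ f(0)=x,\ \sigma_f\le C\,dV\text{ for some }C\}.$$

*(c) $E=P_{qe}$ outside a pluripolar set.*

*(d) $P\le E\le E_{cl}\le P_{ae}$ everywhere on $X\setminus S$.*

This identifies exactly the obstacles in this class for which the classical statement holds.

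**Corollary.** *Let $\varphi$ be as in Theorem A.*

*(i) The statement "$P$ is $\omega$-psh and $P=E$" holds if and only if every $\omega$-psh function that is $\le\varphi$ q.e. is $\le\varphi$ everywhere.*

*(ii) Suppose that for all $y\in X\setminus S$ and $a>\varphi(y)$, the set $\{\varphi<a\}$ has positive upper Lebesgue density at $y$. Then $P$ is $\omega$-psh and $P=E_{cl}$.*

The obstacles of [M2] satisfy the hypothesis of (ii), with density one (§6). So (ii) extends Magnússon's theorem with the same class of discs. The examples in §6 show that for general Borel obstacles closed discs do not suffice, the exceptional set in (c) can be non-empty, and the condition on $\varphi^+$ cannot be omitted.

The main step is the following theorem. A *Jensen pair at $x$* consists of a compactly supported probability measure $\mu$ and a number $c\in\mathbb R$ such that
$$u(x)\le\int u\,d\mu\ \text{ for all psh }u\text{ on }X,\qquad v(x)\le c+\int v\,d\mu\ \text{ for all $\theta$-psh }v\text{ on }X .$$
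For $\theta=0$ and $c=0$, this says that $\mu$ is a Jensen measure.

**Theorem B.** *Let $(\mu,c)$ be a Jensen pair at $x$ with $\mu$ non-pluripolar. For every volume $\lambda$ and every $\varepsilon>0$ there is a disc $f$ with*
$$f(0)=x,\qquad \sigma_f\le\mu+\lambda,\qquad T_\theta(f)<c+\varepsilon .$$
*In particular, $\|\sigma_f-\mu\|\le2\lambda(X)$ in total variation.*

To prove it, we start from a weak approximation of $\mu$ and correct the disc infinitely many times by uniformly small amounts. Successive small corrections were used in [P] and [ES] to push part of the boundary into a pluriregular set. The new ingredient is Lemma 7, which controls the whole boundary measure.

## 2. Preliminaries

We use the following known facts.

**(F1)** (Bedford–Taylor [BT].) Let $v_k$ be $\theta$-psh and locally uniformly bounded above. Then $(\sup_k v_k)^*$ and $\lim_l(\sup_{k\ge l}v_k)^*$ are $\theta$-psh, and they equal $\sup v_k$ and $\limsup v_k$ respectively q.e. Also, every non-pluripolar Borel set contains a compact set carrying a nonzero finite non-pluripolar measure.

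**(F2)** (Compactness and Hartogs' lemma [H, §3.2].) A locally uniformly bounded sequence of psh functions has a subsequence $u_k$ converging in $L^1_{loc}$ to a psh function $u$. For any such convergent sequence, $\limsup u_k=u$ a.e. If moreover $w$ is continuous and $u<w$ on a compact set, then $u_k<w$ on that set for large $k$.

**(F3)** (Josefson [J], Bedford [Be].) A pluripolar subset of a connected Stein manifold lies in $\{v=-\infty\}$ for a global psh function $v\not\equiv-\infty$.

**(F4)** (Forstnerič [F, Corollary 1.3].) The graph over $\overline{\mathbb D}$ of any disc has a Stein neighbourhood in $\mathbb C\times X$.

**(F5)** (Rosay [R]; in this form [LS2, proof of Theorem 1.2].) Let $f$ be a closed disc. Let $J_i\subset\mathbb T$ be finitely many closed arcs, lying in small round discs $U_i$ that are centred on $\mathbb T$ and have disjoint closures. Let $F_i:U_i\times\{|z|<s\}\to X$ be holomorphic, with $s>1$ and $F_i(\zeta,0)=f(\zeta)$. Then
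$$\{(\zeta,0,0,0,f(\zeta)):\zeta\in\overline{\mathbb D}\}\cup\bigcup_i\{(\zeta,z,0,0,F_i(\zeta,z)):\zeta\in J_i,\ z\in\overline{\mathbb D}\}$$
has a Stein neighbourhood in $\mathbb C^4\times X$.

**Lifting.** Let $Z\subset\mathbb C^k\times X$ be open and Stein. Take a closed embedding $\tau:Z\to\mathbb C^N$ and a holomorphic retraction of a neighbourhood of $\tau(Z)$ onto $\tau(Z)$. This gives an open set $\Omega\supset\tau(Z)$ and a holomorphic submersion
$$\Phi:\Omega\to X,\qquad \Phi\circ\tau=\mathrm{pr}_X .\tag{1}$$

Apply this to the graph of a closed disc $\alpha$. For $y$ near $\alpha(0)$, the formula
$$\alpha_y(z)=\Phi\big(\tau(z,\alpha(z))+\tau(0,y)-\tau(0,\alpha(0))\big)\tag{2}$$
defines a holomorphic family of closed discs with $\alpha_y(0)=y$ and $\alpha_{\alpha(0)}=\alpha$.

**Topologies.** Fix a complete Riemannian distance $d$ on $X$. With the uniform distance $d_\infty$, the space $\mathcal A$ of discs is complete and separable. Closed discs are dense in it, by dilation. The *weak topology* on compactly supported real measures is the one defined by all functions in $C(X)$.

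**Lemma 1.** *The functional $T_\theta$ extends continuously to $\mathcal A$. For every disc $f$ and every $\theta$-psh function $v$,*
$$v(f(0))\le T_\theta(f)+\int v\,d\sigma_f .\tag{3}$$
*If $f(0)\notin S$, then $\psi_1$ and $\psi_2$ are $\sigma_f$-integrable.*

*Proof.* Fix $f_0\in\mathcal A$. Choose a finite smooth partition of unity $(\chi_j)$ near $\overline{\mathbb D}$ such that $f_0(\overline{\mathbb D}\cap\operatorname{supp}\chi_j)$ lies in an open set where $\theta=dd^cp_j$. Put $G=-\frac1{2\pi}\log|\zeta|$ and
$$k_j=G\Delta\chi_j+2\nabla G\cdot\nabla\chi_j\in L^1(\mathbb D).$$
For closed discs $f$ near $f_0$, Green's formula gives
$$T_\theta(f)=\sum_j\Big(\int_{\mathbb T}\chi_j\,p_j\circ f\,d\sigma-\chi_j(0)p_j(f(0))+\int_{\mathbb D}k_j\,p_j\circ f\,dA\Big).$$
The right side is continuous on a neighbourhood of $f_0$ in $\mathcal A$. This proves the first claim.

For closed $f$, (3) is the sub-mean value inequality for $v\circ f+p$, where $p$ is a potential of $f^*\theta$ near $\overline{\mathbb D}$. The general case follows by dilation and Fatou's lemma, since $v$ is usc.

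Finally let $f(0)\notin S$. Then $\psi_i\circ f$ is not identically $-\infty$ on any open subset of $\mathbb D$. Given $\zeta_0\in\mathbb T$, take a small smoothly bounded domain $D\subset\mathbb D$ whose boundary contains an arc of $\mathbb T$ around $\zeta_0$. Up to a bounded term, $\psi_i\circ f$ is subharmonic in $D$ and usc on $\overline D$. So it is integrable for harmonic measure on $\partial D$, and hence for $\sigma$ near $\zeta_0$. ∎

From now on $T=T_\theta$.

## 3. Attaching discs

This section puts the method of [P, BS, LS1] in the form we need, with uniform control as in [ES].

Let $f$ be a closed disc. A *family along $f$* is a family $\xi=(\xi_\zeta)_{\zeta\in\mathbb T}$ of closed discs of the following kind. There are finitely many disjoint closed arcs $J_i$, and maps $F_i$ holomorphic near $J_i\times\overline{\mathbb D}$ with $F_i(\zeta,0)=f(\zeta)$, such that $\xi_\zeta=F_i(\zeta,\cdot)$ for $\zeta\in J_i$. For all other $\zeta$, the disc $\xi_\zeta$ is the constant $f(\zeta)$. Put
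$$\sigma_\xi=\int\sigma_{\xi_\zeta}\,d\sigma(\zeta),\qquad T(\xi)=\int T(\xi_\zeta)\,d\sigma(\zeta),\qquad|\xi|=\sup_{\zeta\in\mathbb T,\,|z|\le1}d(\xi_\zeta(z),f(\zeta)).$$

**Lemma 2.** *For every $\varepsilon>0$ and every weak neighbourhood $\mathcal V$ of $\sigma_\xi$, there is a closed disc $h$ with*
$$h(0)=f(0),\quad\sigma_h\in\mathcal V,\quad|T(h)-T(f)-T(\xi)|<\varepsilon,\quad d_\infty(h,f)<|\xi|+\varepsilon .$$

*Proof.* The discs $z\mapsto\xi_\zeta(tz)$, for $\zeta\in\mathbb T$ and $0\le t\le1$, form a compact subset of $\mathcal A$. So replacing $\xi_\zeta$ by such discs, for $\zeta$ in a set of small measure, changes $\sigma_\xi$ and $T(\xi)$ arbitrarily little. After subdividing the arcs and shrinking them slightly, we may therefore assume that (F5) applies.

Take $\tau,\Omega,\Phi$ as in (1) for the resulting Stein neighbourhood, and put $\tilde f(\zeta)=\tau(\zeta,0,0,0,f(\zeta))$. Let $\rho:\mathbb T\to[0,1]$ be continuous, zero off $\bigcup J_i$, and equal to $1$ on all of $\bigcup J_i$ except a set of small measure. Define
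$$A(\zeta,z)=\tau\big(\zeta,\rho(\zeta)z,0,0,F_i(\zeta,\rho(\zeta)z)\big)-\tilde f(\zeta)\quad\text{for }\zeta\in J_i,$$
and $A=0$ for the other $\zeta\in\mathbb T$.

The map $A$ is continuous on $\mathbb T\times\overline{\mathbb D}$, holomorphic in $z$, and zero for $z=0$. By Fejér's theorem it is a uniform limit of maps
$$Q(\zeta,z)=\sum_{|l|\le M}\ \sum_{j=1}^Ma_{lj}\zeta^lz^j .$$
Choose $\rho$ and then $Q$ so that the discs $\xi'_\zeta(z)=\Phi(\tilde f(\zeta)+Q(\zeta,z))$ satisfy, in the notation above,
$$\sigma_{\xi'}\in\operatorname{int}\mathcal V,\qquad|T(\xi')-T(\xi)|<\varepsilon,\qquad|\xi'|<|\xi|+\varepsilon .$$

By continuity there is $s<1$ such that, for $s\le|\zeta|\le1$ and $|z|\le1$, the point $\Phi(\tilde f(\zeta)+Q(\zeta,z))$ is defined and lies at distance less than $|\xi|+\varepsilon$ from $f(\zeta)$. For $|\zeta|\le s$ and $|z|\le1$, the polynomials $Q(\zeta,\zeta^qz)$, $q>M$, tend uniformly to $0$ as $q\to\infty$. Hence for large $q$ the map
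$$G(\zeta,z)=\Phi\big(\tilde f(\zeta)+Q(\zeta,\zeta^qz)\big)$$
is holomorphic near $\overline{\mathbb D}^2$. It satisfies $G(\zeta,0)=f(\zeta)$, and $d(G(\zeta,z),f(\zeta))<|\xi|+\varepsilon$ on $\overline{\mathbb D}^2$. For $\zeta\in\mathbb T$, the disc $G(\zeta,\cdot)$ is $\xi'_\zeta$ composed with a rotation.

Put $h_k(\zeta)=G(\zeta,\zeta^k)$. The images of $\sigma$ under $\zeta\mapsto(\zeta,\zeta^k)$ converge weakly to $\sigma\times\sigma$, as one checks on characters. Thus $\sigma_{h_k}\to\sigma_{\xi'}$. Write $G^*\theta=dd^cp$ on a slightly larger bidisc. Then
$$T(h_k)=\int p(\zeta,\zeta^k)\,d\sigma-p(0,0)\ \longrightarrow\ \iint p\,d\sigma\,d\sigma-p(0,0)=T(f)+T(\xi').$$
Take $h=h_k$ with $k$ large. ∎

Let $\mathcal U\subset\mathcal A$ be an open set containing all constant discs. We call $\xi$ a *$\mathcal U$-family* if every $\xi_\zeta$ lies in $\mathcal U$.

**Lemma 3.** *Let $f$ be a closed disc, and let $\xi$ range over the $\mathcal U$-families along $f$.*

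*(i) The weak closure of $\{\sigma_\xi\}$ is convex.*

*(ii) Let $L:\mathcal A\to\mathbb R$ be continuous, and put $e(y)=\inf\{L(\alpha):\alpha\in\mathcal U\text{ closed},\ \alpha(0)=y\}$. Then $e$ is usc and*
$$\inf_\xi\int L(\xi_\zeta)\,d\sigma(\zeta)\le\int e\,d\sigma_f .$$

*Proof.* (i) Let $\xi,\eta$ be $\mathcal U$-families and $0<t<1$. Divide $\mathbb T$ into $k$ equal arcs, and split each in the ratio $t:(1-t)$. Use $\xi$ on the first parts and $\eta$ on the second, with constant discs on separating gaps of total length at most $1/k$. The indicator of the union of the first parts tends to $t$ weak-$*$ in $L^\infty(\sigma)$. So the measures of the resulting families tend to $t\sigma_\xi+(1-t)\sigma_\eta$.

(ii) Upper semicontinuity follows from (2). Let $w>e\circ f$ be continuous on $\mathbb T$. For $\zeta_0\in\mathbb T$, choose a closed disc $\alpha\in\mathcal U$ with $\alpha(0)=f(\zeta_0)$ and $L(\alpha)<w(\zeta_0)$. For $\zeta\in\mathbb T$ near $\zeta_0$, the disc $\alpha_{f(\zeta)}$ of (2) lies in $\mathcal U$ and satisfies $L(\alpha_{f(\zeta)})<w(\zeta)$.

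By compactness, $\mathbb T$ splits into finitely many arcs, each carrying such a holomorphic family. Shrink them to disjoint closed arcs. Since $L$ is bounded on the constant discs at points of $f(\mathbb T)$, the gaps contribute arbitrarily little. So the infimum is at most $\int w\,d\sigma$. Now let $w$ decrease to $e\circ f$. ∎

The next statement is the known formula for continuous obstacles (compare [M1, LSWZ]). We include its short proof.

**Lemma 4.** *For $g\in C(X)$, the function $e(y)=\inf\{T(f)+\int g\,d\sigma_f: f\text{ closed},\ f(0)=y\}$ is $\theta$-psh, and $e\le g$.*

*Proof.* Constant discs give $e\le g$. Apply Lemma 3(ii) with $\mathcal U=\mathcal A$ and $L(\alpha)=T(\alpha)+\int g\,d\sigma_\alpha$, and then apply Lemma 2. This shows that $e$ is usc and that
$$e(f(0))\le T(f)+\int e\,d\sigma_f$$
for all closed $f$. Where $\theta=dd^cp$, this is the sub-mean value inequality for $e+p$. ∎

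The separation argument of [BS] now gives weak approximation.

**Lemma 5.** *Let $(\mu,c)$ be a Jensen pair at $x$, let $\mathcal V$ be a weak neighbourhood of $\mu$, and let $\varepsilon>0$. There is a closed disc $f$ with $f(0)=x$, $\sigma_f\in\mathcal V$ and $T(f)<c+\varepsilon$.*

*Proof.* Let $\mathcal C$ be the closure of
$$\{(\sigma_f,t): f\text{ closed},\ f(0)=x,\ t\ge T(f)\}.$$
This set is convex. To see this, apply Lemma 2 to the constant disc $x$ and to a family equal to one given disc on one arc and to another given disc on almost all of the complementary arc.

Suppose $(\mu,c)\notin\mathcal C$. By Hahn–Banach there are $g\in C(X)$ and $b\in\mathbb R$ with
$$\int g\,d\mu+bc<\inf_{(\nu,t)\in\mathcal C}\Big(\int g\,d\nu+bt\Big).$$
Since $t$ can be arbitrarily large, $b\ge0$. After scaling, $b\in\{0,1\}$. Lemma 4, applied to the form $b\theta$, gives a $b\theta$-psh function $e\le g$ with
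$$e(x)>bc+\int g\,d\mu\ge bc+\int e\,d\mu .$$
This contradicts the definition of a Jensen pair. ∎

## 4. Proof of Theorem B

In this section $\mu$ is a compactly supported non-pluripolar probability measure and $\lambda$ is a volume. Non-pluripolarity enters through the following estimate, which is uniform in $u$.

**Lemma 6.** *Let $B\Subset X$ be a coordinate ball and let $0\le\chi\in C_c(B)$. There is a weak neighbourhood $\mathcal V$ of $\mu$ such that*
$$\int\chi u\,d\nu\le\int\chi u\,d\mu+\int_Bu\,d\lambda$$
*for all positive $\nu\in\mathcal V$ and all psh functions $u\ge0$ on $B$.*

*Proof.* Let $\mathcal F$ be the set of psh functions $u\ge0$ on $B$ with $\int_Bu\,d\lambda\le1$. It is locally uniformly bounded by the sub-mean value inequality. By (F2) and Fatou's lemma, it is compact in $L^1_{loc}(B)$.

We first show that $u\mapsto\int\chi u\,d\mu$ is continuous on $\mathcal F$, by an argument of Cegrell [C]. Suppose $u_j\to u$ in $\mathcal F$ and $\int\chi u_j\,d\mu\to\ell$. By the Banach–Saks theorem, the arithmetic means of a subsequence converge in $L^2(\chi\mu)$. A subsequence $w_k$ of these means also converges $\chi\mu$-a.e. Since $w_k\to u$ in $L^1_{loc}$, (F1) and (F2) give $\limsup w_k=u$ q.e., and hence $\chi\mu$-a.e. Thus $\ell=\int\chi u\,d\mu$, which proves continuity.

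For $u\in\mathcal F$, choose a continuous function $w>u$ on $\operatorname{supp}\chi$ with $\int\chi w\,d\mu<\int\chi u\,d\mu+\frac12$. By (F2) and the continuity just proved, both inequalities persist for all members of $\mathcal F$ near $u$. By compactness, finitely many functions $w_1,\dots,w_q$ serve for all of $\mathcal F$. Let
$$\mathcal V=\Big\{\nu:\int\chi w_l\,d\nu<\int\chi w_l\,d\mu+\tfrac12\ \text{ for }l=1,\dots,q\Big\}.$$
Then $\int\chi u\,d\nu\le\int\chi u\,d\mu+1$ for all $u\in\mathcal F$ and all positive $\nu\in\mathcal V$. The lemma follows by homogeneity. ∎

**Lemma 7 (correction).** *For every $r>0$ there is a weak neighbourhood $\mathcal V(\mu,\lambda,r)$ of $\mu$ with the following property. Let $f$ be a closed disc with $\sigma_f\in\mathcal V(\mu,\lambda,r)$. Then there is a compactly supported probability measure*
$$\mu'\le\mu+\lambda$$
*such that every weak neighbourhood of $\mu'$ contains $\sigma_h$ for some closed disc $h$ with*
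$$h(0)=f(0),\qquad d_\infty(h,f)<2r,\qquad|T(h)-T(f)|<2r .$$

*Proof.* **Choice of the neighbourhood.** Let
$$\mathcal U=\{\alpha\in\mathcal A:\operatorname{diam}\alpha(\overline{\mathbb D})<r,\ |T(\alpha)|<r\}.$$
Choose a locally finite cover of $X$ by coordinate balls $B_i\Subset X$, $i\ge1$, of diameter less than $r$, on each of which $\theta$ has a potential with oscillation less than $r$. Every disc in $B_i$ then belongs to $\mathcal U$. Let $\chi_i\in C_c(B_i)$ be a partition of unity.

We choose $\mathcal V=\mathcal V(\mu,\lambda,r)$ so that
$$\int\chi_iu\,d\nu\le\int\chi_iu\,d\mu+2^{-i}\int_{B_i}u\,d\lambda\tag{4}$$
for all $i$, all positive $\nu\in\mathcal V$ and all psh $u\ge0$ on $B_i$.

Lemma 6 handles the finitely many $i$ for which $\operatorname{supp}\chi_i$ meets $\operatorname{supp}\mu$. Let $I$ be the set of the other indices. For $i\in I$, the sub-mean value inequality gives a constant $C_i$, independent of $u$, with
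$$u\le C_i2^{-i}\int_{B_i}u\,d\lambda\quad\text{on }\operatorname{supp}\chi_i .$$
The continuous function $\sum_{i\in I}C_i\chi_i$ vanishes on $\operatorname{supp}\mu$. So the single condition $\int\sum_{i\in I}C_i\chi_i\,d\nu<1$ defines a neighbourhood of $\mu$, and it implies (4) for all $i\in I$.

**Existence of $\mu'$.** Let $\sigma_f\in\mathcal V$, and let $\mathcal C$ be the weak closure of
$$\{\sigma_\xi:\xi\text{ a $\mathcal U$-family along }f\}.$$
It consists of probability measures on the compact set $K=\{y:d(y,f(\mathbb T))\le r\}$. It is therefore compact, and it is convex by Lemma 3(i). By Lemma 2, it suffices to find $\mu'\in\mathcal C$ with $\mu'\le\mu+\lambda$.

Suppose there is none. Then $\mathcal C$ is disjoint from the weak-$*$ closed convex set $\mathcal D$ of real measures on $K$ that are $\le(\mu+\lambda)|_K$. Hence some $g\in C(K)$ satisfies
$$\sup_{\nu\in\mathcal D}\int g\,d\nu<\min_{\nu\in\mathcal C}\int g\,d\nu .$$
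Finiteness of the supremum forces $g\ge0$, and the supremum then equals $\int_Kg\,d(\mu+\lambda)$. Extend $g$ to a non-negative continuous function on $X$, and cut it off in a sufficiently small neighbourhood of $K$. We obtain $0\le g\in C_c(X)$ with
$$\int_Xg\,d(\mu+\lambda)<\min_{\nu\in\mathcal C}\int g\,d\nu .\tag{5}$$

Let $e$ be the function of Lemma 3(ii) for $L(\alpha)=\int g\,d\sigma_\alpha$. For $y\in B_i$, let $u_i(y)$ be the infimum of $L$ over closed discs in $B_i$ centred at $y$. By Lemma 4, applied on $B_i$ with the zero form, $u_i$ is psh. Also $0\le u_i\le g$ and $e\le u_i$ on $B_i$. Lemma 3(ii) and (4) now give
$$
\begin{aligned}
\min_{\nu\in\mathcal C}\int g\,d\nu&\le\int e\,d\sigma_f\le\sum_i\int\chi_iu_i\,d\sigma_f\\
&\le\sum_i\Big(\int\chi_ig\,d\mu+2^{-i}\int g\,d\lambda\Big)\le\int g\,d(\mu+\lambda).
\end{aligned}
$$
This contradicts (5). ∎

**Proof of Theorem B.** For $k\ge0$ put $\lambda_k=2^{-k-1}\lambda$ and $r_k=2^{-k-3}\varepsilon$. Fix non-negative functions $g_1,g_2,\ldots\in C_c(X)$ that determine the order of Radon measures: if $\int g_j\,d\nu\le\int g_j\,d\nu'$ for all $j$, then $\nu\le\nu'$.

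We construct compactly supported non-pluripolar probability measures $\mu_k$ and closed discs $f_k$ centred at $x$, with
$$\sigma_{f_k}\in\mathcal V(\mu_k,\lambda_k,r_k).$$
Let $\mu_0=\mu$. Lemma 5 provides $f_0$, with $T(f_0)<c+\varepsilon/2$.

Given $\mu_k$ and $f_k$, Lemma 7 provides $\mu_{k+1}\le\mu_k+\lambda_k$. This measure is again non-pluripolar, so $\mathcal V(\mu_{k+1},\lambda_{k+1},r_{k+1})$ is defined. The same application of Lemma 7 then provides $f_{k+1}$, with boundary measure in this neighbourhood, such that
$$d_\infty(f_{k+1},f_k)<2r_k,\qquad|T(f_{k+1})-T(f_k)|<2r_k,$$
$$\int g_j\,d\sigma_{f_{k+1}}<\int g_j\,d\mu_{k+1}+2^{-k}\qquad(j\le k).$$

The discs $f_k$ converge uniformly to a disc $f$ with $f(0)=x$. By continuity of $T$,
$$T(f)\le T(f_0)+\sum_k2r_k<c+\varepsilon .$$
Since $\mu_k\le\mu+\lambda$ for all $k$, we get $\int g_j\,d\sigma_f\le\int g_j\,d(\mu+\lambda)$ for all $j$. Hence $\sigma_f\le\mu+\lambda$. Finally, $\sigma_f$ and $\mu$ both have mass one, so
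$$\|\sigma_f-\mu\|=2(\sigma_f-\mu)^+(X)\le2\lambda(X).\qquad∎$$

## 5. Proof of Theorem A

### 5.1 Reduction to a smooth form

Put $\hat\varphi=\varphi+\psi$ on $X\setminus S$ and $\hat\varphi=+\infty$ on $S$. Then $\hat\varphi$ is Borel and $\hat\varphi^+\in L^1_{loc}$. The inequality $v-\psi\le\varphi$ on $X\setminus S$ is equivalent to $v\le\hat\varphi$ on $X$, in each of the three senses (everywhere, q.e., a.e.). By Lemma 1,
$$H(f)=T(f)+\int\hat\varphi\,d\sigma_f-\psi(f(0))\qquad\text{when }f(0)\notin S .$$
So passing from $(\omega,\varphi)$ to $(\theta,\hat\varphi)$ adds $\psi$ to every envelope in the theorem. We may therefore assume $\omega=\theta$ and $S=\emptyset$.

### 5.2 Envelopes with respect to a measure

Envelopes of the following kind were studied on compact Kähler manifolds in [GLZ]. The duality step in the proof is in the spirit of Edwards' theorem.

**Proposition 8.** *Let $m$ be a non-pluripolar Radon measure that dominates some volume. Let $\varphi$ be Borel with $\varphi^+\in L^1_{loc}(m)$. Then*
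$$P_m\varphi:=\sup\{v\ \ \theta\text{-psh}:v\le\varphi\ \ m\text{-a.e.}\}$$
*is $\theta$-psh and is $\le\varphi$ $m$-a.e. For every $x\in X$,*
$$P_m\varphi(x)=\inf\{H(f):f(0)=x,\ \sigma_f\le Cm\text{ for some }C\}.$$

*Proof.* Since $m$ dominates a volume, the sub-mean value inequality bounds the competitors $v$ locally from above, in terms of local $L^1(m)$ norms of $\varphi^+$. By Choquet's lemma and (F1), $(P_m\varphi)^*$ is itself a competitor. This proves the first assertion. The inequality $\le$ in the formula follows from (3).

For the converse, fix a real number $a>P_m\varphi(x)$. The functions $P_m\max(\varphi,-j)$ decrease to a competitor for $P_m\varphi$, and hence to $P_m\varphi$. So we may assume $\varphi\ge-j$ for some $j$. Then $\varphi\in L^1_{loc}(m)$.

*Claim. There is a Jensen pair $(\mu,c)$ at $x$ with $\mu\le Cm$ and $c+\int\varphi\,d\mu<a$.*

If every $\theta$-psh function equals $-\infty$ at $x$, let $\mu$ be normalized Lebesgue measure on a small coordinate ball centred at $x$, and let $c$ be very negative.

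Otherwise, fix a $\theta$-psh function $v_0$ with $v_0(x)>-\infty$, and consider
$$\mathcal K=\{\eta\in L^1_{loc}(m):\text{ some $\theta$-psh $v$ has }v(x)\ge a\text{ and }v\le\eta\ \ m\text{-a.e.}\}.$$
This set is convex and does not contain $\varphi$. For every $\theta$-psh $v$ that is finite at $x$, and every $l$,
$$\max(v-v(x)+a,\,-l)\in\mathcal K .\tag{6}$$

The set $\mathcal K$ is closed in the Fréchet space $L^1_{loc}(m)$. Indeed, let $\eta_k\to\eta$ with $\eta_k\in\mathcal K$, and let $v_k$ be corresponding $\theta$-psh functions. We may assume $\eta_k\to\eta$ $m$-a.e. The $v_k$ are locally uniformly bounded above. The $\theta$-psh function $v=\lim_l(\sup_{k\ge l}v_k)^*$ satisfies $v(x)\ge a$. By (F1), $v=\limsup v_k\le\eta$ $m$-a.e. So $\eta\in\mathcal K$.

By Hahn–Banach there is a bounded measurable function $\rho$ with compact support such that
$$\int\varphi\rho\,dm<b:=\inf_{\eta\in\mathcal K}\int\eta\rho\,dm .$$
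Since $\mathcal K$ is non-empty and stable under adding non-negative functions, $\rho\ge0$. The strict inequality gives $\rho\ne0$. Normalize so that $\mu=\rho m$ is a probability measure, and put $c=a-b$. Then $c+\int\varphi\,d\mu<a$.

Letting $l\to\infty$ in (6) gives $v(x)\le c+\int v\,d\mu$ for every $\theta$-psh $v$. Apply this to $v_0+tu$, with $u$ psh, divide by $t$, and let $t\to+\infty$. This gives $u(x)\le\int u\,d\mu$, and the claim is proved.

Now choose $\varepsilon>0$ with $c+\int\varphi\,d\mu+2\varepsilon<a$. Choose a volume $\lambda\le m$ with $\int(\varphi+j)\,d\lambda<\varepsilon$. Theorem B gives a disc $f$ centred at $x$ with $T(f)<c+\varepsilon$ and
$$\sigma_f\le\mu+\lambda\le(C+1)m .$$
Since $\varphi+j\ge0$,
$$H(f)\le c+\varepsilon+\int(\varphi+j)\,d(\mu+\lambda)-j<a .\qquad∎$$

Taking $m=dV$ shows that $P_{ae}$ is $\theta$-psh and proves **(b)**.

### 5.3 Proof of (a)

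Fix a volume $\lambda_0$ with $\int(1+\varphi^+)\,d\lambda_0<\infty$. Let $\mathcal M$ be the class of non-pluripolar measures $m\ge\lambda_0$ with $\int(1+\varphi^+)\,dm<\infty$. For all $m\in\mathcal M$ we have $P_{qe}\le P_m\varphi$.

Given a sequence $m_k\in\mathcal M$, the measure $m=\lambda_0+\sum\varepsilon_km_k$ lies in $\mathcal M$ for suitable $\varepsilon_k>0$. It satisfies $P_m\varphi\le P_{m_k}\varphi$ for all $k$. Hence some $m\in\mathcal M$ minimizes
$$\int\arctan(P_m\varphi)\,d\lambda_0 .$$
Put $v=P_m\varphi$ for this $m$.

Suppose the Borel set $\{v>\varphi\}$ is not pluripolar. By (F1), a compact subset of it carries a nonzero finite non-pluripolar measure $m'$. On that subset $\varphi<v$ is bounded above, so $m+m'\in\mathcal M$. We have $P_{m+m'}\varphi\le v$. By minimality, equality holds a.e., and hence everywhere because both functions are $\theta$-psh. Thus $v\le\varphi$ $m'$-a.e., which is a contradiction.

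So $v\le\varphi$ q.e., and $v=P_{qe}$. In particular $P_{qe}$ is $\theta$-psh. By (3), $P_{qe}(f(0))\le H(f)$ whenever $\sigma_f$ is non-pluripolar. Conversely, Proposition 8 gives discs centred at $x$ with $\sigma_f\le Cm$ and with $H(f)$ tending to $P_{qe}(x)$. Their boundary measures are non-pluripolar. ∎

### 5.4 Proof of (c)

By (a), $E\le P_{qe}$. The Borel set $N=\{P_{qe}>\varphi\}$ is pluripolar. By (3), $P_{qe}(f(0))\le H(f)$ whenever $\sigma_f(N)=0$. So it suffices to show that
$$N'=\{f(0):f\in\mathcal A,\ \sigma_f(N)>0\}$$
is pluripolar.

The discs whose graphs lie in a given open subset of $\mathbb C\times X$ form an open subset of the separable metric space $\mathcal A$. By (F4), there are therefore countably many connected Stein open sets $W_k\subset\mathbb C\times X$ such that every graph lies in one of them. By (F3), choose a psh function $v_k\not\equiv-\infty$ on $W_k$ that equals $-\infty$ on $(\mathbb C\times N)\cap W_k$.

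By Fubini's theorem there is a countable dense set $D\subset\mathbb D$ such that, for all $a\in D$ and all $k$, the function $v_k(a,\cdot)$ is finite a.e. on its domain. The sets
$$N_{k,a}=\{y:(a,y)\in W_k,\ v_k(a,y)=-\infty\},\qquad a\in D,$$
are then pluripolar.

Let $\sigma_f(N)>0$, with the graph of $f$ in $W_k$. For $a\in D$ near $0$, the disc
$$f_a(\zeta)=f\Big(\frac{\zeta-a}{1-\bar a\zeta}\Big)$$
also has its graph in $W_k$, and $\sigma_{f_a}(N)>0$. The function $v_k(\zeta,f_a(\zeta))$ is usc on $\overline{\mathbb D}$, subharmonic in $\mathbb D$, and equal to $-\infty$ on a subset of $\mathbb T$ of positive measure. So it is identically $-\infty$ in $\mathbb D$. Evaluating at $\zeta=a$ gives $f(0)\in N_{k,a}$.

Thus $N'$ lies in the countable union of the sets $N_{k,a}$, and it is pluripolar. ∎

### 5.5 Proof of (d)

The inequality $P\le E$ follows from (3), and $E\le E_{cl}$ is trivial. For the last inequality we combine (b) with the averaging device of [M2, Lemma 3.1].

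Let $a>P_{ae}(x)$. By (b) there is a disc $f$ centred at $x$ with $\sigma_f\le C\,dV$ and $H(f)<a$. Replacing $\varphi$ by $\max(\varphi,-j)$ with $j$ large, we may assume $\varphi\in L^1_{loc}$ and keep $H(f)<a$. By (F4) and (1), $f=\Phi\circ\tilde f$, where $\tilde f$ is a disc in $\Omega\subset\mathbb C^N$ and $\Phi:\Omega\to X$ is a submersion.

Let $\beta_\delta$ be normalized Lebesgue measure on $\{t\in\mathbb C^N:|t|<\delta\}$. Let $\nu_\delta$ be the image of $\sigma\times\beta_\delta$ under $(\zeta,t)\mapsto\Phi(\tilde f(\zeta)+t)$.

Since $\Phi$ is a submersion and $\tilde f(\mathbb T)$ is compact, there is a constant $C_1$ with the following property. For small $\delta$ and all $\zeta\in\mathbb T$, the image of $\beta_\delta$ under $t\mapsto\Phi(\tilde f(\zeta)+t)$ is supported in the ball $B(f(\zeta),C_1\delta)$ and has density at most $C_1\delta^{-2n}$. So the density of $\nu_\delta$ at $y$ is at most
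$$C_1\delta^{-2n}\,\sigma_f\big(B(y,C_1\delta)\big)\le C_2,$$
with $C_2$ independent of $\delta$. Also $\nu_\delta\to\sigma_f$ weakly, with supports in a fixed compact set. Approximating $\varphi$ in $L^1$ by continuous functions, we conclude that
$$\int\varphi\,d\nu_\delta\to\int\varphi\,d\sigma_f\qquad(\delta\to0).$$

For $s<1$ and small $t$, the maps $h_{s,t}(\zeta)=\Phi(\tilde f(s\zeta)+\zeta t)$ are closed discs centred at $x$. They tend to $f$ uniformly as $(s,t)\to(1,0)$, so $T(h_{s,t})\to T(f)$.

The function $\varphi\circ\Phi$ is locally integrable, so $(\varphi\circ\Phi)*\beta_\delta$ is continuous. Fubini's theorem and the rotation invariance of $\beta_\delta$ give
$$\int\!\Big(\int\varphi\,d\sigma_{h_{s,t}}\Big)d\beta_\delta(t)=\int\big((\varphi\circ\Phi)*\beta_\delta\big)(\tilde f(s\zeta))\,d\sigma(\zeta)\ \xrightarrow[s\to1]{}\ \int\varphi\,d\nu_\delta .$$
Taking $\delta$ small and then $s$ close to $1$, we get $\int H(h_{s,t})\,d\beta_\delta(t)<a$. So $H(h_{s,t})<a$ for some $t$, and $E_{cl}(x)<a$. This completes the proof of Theorem A. ∎

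## 6. Consequences and sharpness

**Proof of the Corollary.** (i) The stated condition is equivalent to $P=P_{qe}$. If it holds, then $P$ is $\omega$-psh, and $P\le E\le P_{qe}$ gives $P=E$. Conversely, suppose $P$ is $\omega$-psh and $P=E$. By (c), the $\omega$-psh functions $P$ and $P_{qe}$ agree q.e., and hence everywhere.

(ii) A psh function is usc and is the limit of its means over shrinking balls. It is therefore approximately continuous wherever it is finite. The same then holds for $\omega$-psh functions on $X\setminus S$.

Let $u$ be $\omega$-psh with $u\le\varphi$ a.e., and suppose $u(y)>a>\varphi(y)$. The set $\{u>a\}$ has density one at $y$, so it meets $\{\varphi<a\}$ in positive measure. This is a contradiction. Hence $P=P_{ae}$, and (d) applies. ∎

**Magnússon's obstacles.** Let $\varphi=\varphi_1-\varphi_2$ be as in [M2], write $\omega_i-dd^c\psi_i$ as a smooth form, and let $y\notin S$. If $\varphi_2(y)>-\infty$, then
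$$\varphi=(\varphi_1+\psi_1)-\psi_1-\varphi_2$$
at $y$ and a.e. The first term is usc at $y$, and the other two are approximately continuous there. If $\varphi_2(y)=-\infty$, then $\varphi(y)$ is defined in [M2] as an upper limit. In both cases, $\{\varphi<a\}$ has density one at $y$ for every $a>\varphi(y)$. So part (ii) of the Corollary applies.

**Borel sets.** For every Borel set $A$ in any connected complex manifold, Theorem A(a) gives
$$\sup\{u(x):u\le0\text{ psh},\ u\le-1\text{ q.e. on }A\}=-\sup\{\sigma_f(A):f(0)=x,\ \sigma_f\text{ non-pluripolar}\}.$$
Suppose that bounded psh functions on $X$ are constant and that $A$ is not pluripolar. Then the left side is $-1$. So every point is the centre of discs with $\sigma_f(A)$ arbitrarily close to $1$. This removes the Josefson hypothesis from [ES, Theorem 3.3].

**Singular spaces.** Let $Y$ be an irreducible, locally irreducible, reduced complex space. Call a subset pluripolar if its intersection with $Y_{reg}$ is pluripolar. Then formula (a) holds at every point of $Y$, for $\omega=0$ and every Borel function $\varphi$ that is locally bounded above. This extends [DF, Theorem 1.1] to such obstacles.

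To see this, let $\pi:X\to Y$ be a resolution of singularities. A psh function on $Y_{reg}$ that is locally bounded above on $Y$ extends to a psh function on $Y$ [D, Théorème 1.7]. So $u\mapsto u\circ\pi$ is a bijection between the psh functions on $Y$ and on $X$, and it identifies the q.e. envelopes of $\varphi$ and $\varphi\circ\pi$. Projecting the discs given by (a) on $X$ proves one inequality. The other is the sub-mean value inequality.

**Examples.** Let $X=\mathbb P^1$ and $\omega=0$, so that psh functions are constant. Let $K$ be the middle-thirds Cantor set, which is non-polar and has zero length.

1. *Closed discs do not suffice in general.* For $\varphi=-\mathbf 1_K$ we have $P=E=P_{qe}=-1$. A non-constant closed disc is locally bi-Lipschitz on $\mathbb T$ off a finite set, so it has $\sigma_f(K)=0$. Hence $E_{cl}=0$ off $K$.

2. *The exceptional set in (c) is needed.* For $\varphi=-\mathbf 1_{\{p\}}$ we have $P=-1$ and $P_{qe}=0$. By boundary uniqueness, only the constant disc at $p$ charges $p$, so $E=\varphi$. Since $\delta_p$ is a Jensen measure at every point, this also shows that non-pluripolarity cannot be dropped from Theorem B.

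3. *The condition on $\varphi^+$ cannot be omitted.* Let $\varphi=0$ on $K$ and $\varphi=+\infty$ elsewhere. Then $P=P_{qe}=0$. A disc with $H(f)<\infty$ maps the connected set $\mathbb T$ into $K$, so it is constant. Hence $E=+\infty$ off $K$.
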